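\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\title[Exponential lower bounds on learning the M\"obius function]{Exponential lower bounds on learning the M\"obius function from any number of bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $X=\prod p^{d_p}$, encode an integer $n<X$ by its lowest $d_p$ digits in each base $p$. We prove that the M\"obius and Liouville functions have correlation $O(X^{-1/200})$ with every character of the resulting group. The exponent and the implied constant are absolute, so the number and size of the bases are unrestricted. If every prime with $d_p\ge2$ exceeds $10^{20}$, the correlation is $O(X^{-1/8+\eps})$. Both estimates use the recently established zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions, and the second loses nothing in the exponent. As a consequence, we obtain exponential lower bounds for equivariant learning algorithms under all of these encodings.
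\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The M\"obius function $\mu$ is expected to be nearly orthogonal to every sequence with a simple description. When simplicity is measured in terms of digits, the first sequences to test are the Walsh characters. Green \cite{Green} treated the characters of small weight, and Bourgain \cite{Bourgain} treated all of them. Pozdnyakov \cite[Theorem 1.8]{Poz} extended their work to an arbitrary fixed prime base $p$, obtaining
\begin{equation}\label{eq:old}
\max_a\Big|\sum_{n<p^d}\mu(n)\chi_a(n)\Big|<p^{d-d^{1/10}}
\end{equation}
for large $d$, where $\chi_a$ runs over the characters of the $d$ digits of $n$.

The motivation in \cite{Poz} comes from machine learning. For $X=\prod_p p^{d_p}$, the lowest $d_p$ digits of $n$ in each base $p$ determine a point of the group
\[
\mathcal X=\prod_{p\mid X}\mu_p^{d_p}\subseteq\mathbb C^d,\qquad d=\sum_p d_p,
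\]
where $\mu_p$ is the group of $p$-th roots of unity. A function that has small correlation with every character of $\mathcal X$ is hard to learn from this encoding. Two families are handled in \cite{Poz}: powers of a fixed prime, by \eqref{eq:old}, and squarefree $X$, with a saving of an arbitrary power of $\log X$. The general group $\mathcal X$ is left open there, even with a saving of the second kind.

In this paper we save a fixed power of $X$ for all these groups at once (Theorem~\ref{thm:main}). For large bases we obtain the same exponent as for $\sum_{n<X}\mu(n)$ itself (Theorem~\ref{thm:large}). We describe the consequences for learning first.

\subsection{A sample result for neural networks}
Identify $[0,X)\cap\Z$ with $\mathcal X$, put $\mu(0)=0$, and take $L^2$ norms with respect to the uniform probability measure. Start a fully connected network of any depth and width from i.i.d.\ centered Gaussian weights. Train it on $\mu$ by $T$ steps of noisy gradient descent with clipping radius $\rho$ and noise rate $\tau$, as defined in Section~\ref{sec:learning}. Let $h_T$ be the trained network.

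\begin{thm}\label{thm:nn}
For every integer $X\ge2$, if $T(\rho/\tau)^2\le X^{1/200}$ then
\[
\mathbb P\Big[\norm{\mu-h_T}_2^2\le\norm{\mu}_2^2-X^{-1/200}\Big]\ll X^{-1/400},
\]
with an absolute implied constant.
\end{thm}

\subsection{Summary of results}
Throughout the paper $f$ denotes either $\mu$ or the Liouville function $\lambda$, with $f(0)=0$. An algorithm is \emph{equivariant} if translating the target by an element of $\mathcal X$ translates the law of the output by the same element. We say that an output $h$ \emph{gains} $\delta$ if $\norm{f-h}_2^2\le\norm{f}_2^2-\delta$.

\begin{thm}\label{thm:learn}
The following hold for every $X\ge2$ and $\delta>0$, with $\kappa=1/100$.
\begin{enumerate}
\item A kernel method with an $\mathcal X$-invariant kernel and $n$ independent uniform samples has expected squared error at least $\norm f_2^2-O(nX^{-\kappa})$.
\item Equivariant noisy gradient descent gains $\delta$ with probability
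\[
\ll (\rho/\tau)T^{1/2}X^{-\kappa/2}+\delta^{-1}X^{-\kappa}.
\]
\item Suppose an equivariant correlational statistical query algorithm makes $q\ge1$ queries of tolerance $\tau<\delta/8$ and outputs a function with values in $[-1,1]$. Against the worst admissible oracle, it gains $\delta$ with probability $\ll q\tau^{-2}X^{-\kappa}$.
\end{enumerate}
If every prime with $p^2\mid X$ exceeds $10^{20}$, then any fixed $\kappa<1/4$ may be used.
\end{thm}

Thus weak learning by these methods needs resources exponential in the input length $\log X$. The corresponding bounds in \cite{Poz} are $\exp(B(\log X)^{1/10})$ for powers of a fixed prime, and arbitrary powers of $\log X$ for squarefree $X$.

\subsection{Number-theoretic input}
Write $\mathrm Z(\Theta)$ for the statement that no Dirichlet $L$-function vanishes in $\Re s>\Theta$. The quasi-Riemann hypothesis, recently proved by OpenAI \cite{QRH}, gives $\mathrm Z(7/8)$. We keep $\Theta$ as a parameter to show exactly how this input is used.

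\begin{thm}\label{thm:main}
For every integer $X\ge2$,
\[
\max_{\chi\in\widehat{\mathcal X}}\Big|\sum_{n<X}f(n)\chi(n)\Big|\ll X^{1-1/200},
\]
with an absolute implied constant. More precisely, if $7/8\le\Theta<1$ and $\mathrm Z(\Theta)$ holds, then uniformly in $\chi\in\widehat{\mathcal X}$, $\theta\in\R$ and $x\le X$,
\[
\sum_{n\le x}f(n)\chi(n)e(n\theta)\ll_\Theta X^{1-(1-\Theta)/25}.
\]
\end{thm}

\begin{thm}\label{thm:large}
Suppose that every prime with $p^2\mid X$ exceeds $10^{20}$. Then uniformly in $\chi\in\widehat{\mathcal X}$, $\theta\in\R$ and $x\le X$,
\[
\sum_{n\le x}f(n)\chi(n)e(n\theta)\ll_\eps X^{7/8+\eps}.
\]
More generally, if $4/5<\Theta<1$ and $\mathrm Z(\Theta)$ holds, then the sum is $\ll_{\Theta,\eps}X^{\Theta+\eps}$ provided these primes exceed a constant $p_0(\Theta)$.
\end{thm}

For $X=p^d$, the right side of \eqref{eq:old} therefore becomes $O(p^{199d/200})$ for every $p$, and $O(p^{(7/8+\eps)d})$ for $p>10^{20}$. Refinements of the constant $7/8$, such as \cite{Liu}, pass directly to Theorem~\ref{thm:large}.

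A zero-free half-plane is necessary for such bounds. Suppose that $\sum_{n<X}\mu(n)\chi(n)\ll X^{1-c}$ for all $X$ and $\chi$, with $0<c<1$. If $q\mid X$, a Dirichlet character $\psi$ modulo $q$ is a linear combination of $q$ characters of $\mathcal X$, with bounded coefficients. Hence $\sum_{n\le x}\mu(n)\psi(n)\ll_q x^{1-c}$ for all $x$, which implies $\mathrm Z(1-c)$. A uniform power saving is thus \emph{equivalent} to the quasi-Riemann hypothesis for Dirichlet $L$-functions. Likewise, taking $\chi=1$ and $\theta$ rational shows that the bound $X^{\Theta+\eps}$ in Theorem~\ref{thm:large} implies $\mathrm Z(\Theta)$.

\subsection{Discussion}
Even under GRH, the bounds recorded in \cite{Bourgain,Poz} save only $X^{c/(\log d)^2}$. Kalai, Kumar and Volk \cite[Lemma 2.1]{KKV} observe that Bourgain's proof saves a power for binary characters of weight $\gg d$. For sums of digits of primes, Drmota, Mauduit and Rivat \cite{DMR} handle two bases, and M\"ullner and Shubin \cite{MS} handle any fixed number of coprime bases, with a saving that depends on the bases. Those two papers concern the full expansion of $n$ in each base, which Theorem~\ref{thm:main} does not cover. Our theorem applies to all characters of $\mathcal X$, and its exponent does not depend on the bases.

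The proof builds on two ideas from Mauduit and Rivat \cite{MR} and Bourgain \cite{Bourgain}. The additive Fourier transform of a digital character has $\ell^1$ exponent less than $1/2$, and differencing along a progression removes the low digits. Theorem~\ref{thm:large} uses the fact that the $\ell^1$ exponent tends to zero as the base grows, as Maynard \cite{Maynard} does for restricted digits.

We depart from \cite{Bourgain,Poz} in two ways. First, we do not divide the characters by weight. We delete from the additive spectrum of $\chi$ a set of frequencies that is invariant under translation by $1/K_*$, where $K_*$ is a divisor of $X$ slightly below $X^{2/3}$. Zero-density estimates control this set in mean square, and the invariance allows us to remove low digits from what remains. Second, we remove digits in an order that splits at most one base. The interaction between the bases then reduces to counting points of a planar lattice, however many bases there are (Lemma~\ref{lem:differences}).

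One expects the true size of the sums to be at most $X^{1/2+\eps}$, which would imply GRH. A more realistic goal is the exponent $7/8+\eps$ for every $X$. We do not reach it when small primes occur to high powers, and the constant $1/200$ has not been fully optimized.

\section{Background}

\subsection{Characters and the M\"obius function}
We write $e(y)=e^{2\pi iy}$, and $\norm y$ for the distance from $y$ to $\Z$. The letter $\eps$ denotes an arbitrarily small positive number that may change from line to line. Implied constants may depend on $\eps$ and $\Theta$, and we may assume that $X$ is large. We use the divisor bound without comment.

Viewed as $X$-periodic functions on $\Z$, the characters of $\mathcal X$ are
\[
\chi(n)=\chi_a(n)=\prod_{p\mid X}\ \prod_{0\le j<d_p}e\Big(\frac{a_{p,j}}{p}\Big\lfloor\frac n{p^j}\Big\rfloor\Big),\qquad a_{p,j}\in\Z/p\Z.
\]
We call them \emph{digital characters modulo $X$}. A digital character modulo a divisor of $X$ is also one modulo $X$. We normalize the additive expansion by
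\[
\chi(n)=\sum_{k\bmod X}\widehat\chi(k)e(kn/X),\qquad \sum_{k\bmod X}|\widehat\chi(k)|^2=1.
\]

Let $f_{\le U}$ and $f_{>U}$ be the restrictions of $f$ to $n\le U$ and $n>U$. Splitting $\mu$ in $f_{>U}=f_{>U}*\mu*1$ gives Vaughan's identity
\begin{equation}\label{eq:vaughan}
f=f_{\le U}+\mu_{\le U}*(f*1)-(f_{\le U}*\mu_{\le U})*1+f_{>U}*(\mu_{>U}*1).
\end{equation}
Here $f*1$ is the indicator of $\{1\}$ or of the squares. For $U\le X$, the first two terms are therefore supported on $O(\sqrt{UX})$ of the integers up to $4X$.

\subsection{Zeros of $L$-functions}
We use two results on zeros. Let $N(\sigma,T,\psi)$ count the zeros of $L(s,\psi)$ with $\Re s\ge\sigma$ and $|\Im s|\le T$.

\begin{thm}[{\cite[Theorem 1.1]{QRH}}]
No Dirichlet $L$-function, including $\zeta$, has a zero in $\Re s>7/8$.
\end{thm}

\begin{thm}[Huxley \cite{Huxley}, Jutila \cite{Jutila}]\label{thm:density}
For $q,T\ge1$,
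\[
\sum_{\psi\bmod q}N(\sigma,T,\psi)\ll_\eps
\begin{cases}(qT)^{\frac{12}5(1-\sigma)+\eps}&\text{if }1/2\le\sigma\le1,\\ (qT)^{2(1-\sigma)+\eps}&\text{if }4/5\le\sigma\le1.\end{cases}
\]
\end{thm}

\subsection{Heights}
Define the \emph{height} of $\alpha\in\R/\Z$ by
\[
\hgt(\alpha)=\min_{v\in\Z_{\ge1}}\max\big(v,X\norm{v\alpha}\big).
\]
Dirichlet's approximation theorem gives $1\le\hgt(\alpha)\le X^{1/2}$. With $H=\hgt(\alpha)$, it also gives a reduced fraction $u/v$ with $v\le2X/H$ and $|v\alpha-u|\le H/(2X)$. The definition of $H$ forces $v\ge H$, so
\begin{equation}\label{eq:dirichlet}
|\alpha-u/v|\le v^{-2},\qquad H\le v\le 2X/H.
\end{equation}

If a rectangle $\mathcal B$ centered at the origin contains two linearly independent points of a lattice $\Gamma\subset\R^2$, then
\begin{equation}\label{eq:lattice}
\#(\Gamma\cap\mathcal B)\ll\operatorname{area}(\mathcal B)/\det\Gamma.
\end{equation}
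To see this, triangulate the convex hull of $\Gamma\cap\mathcal B$ using all of its lattice points. Each triangle has area at least $\frac12\det\Gamma$.

\begin{lem}\label{lem:count}
Let $MN=8X$ with $2<N\le M$. For all $\alpha,\beta\in\R$,
\[
\#\{1\le m\le M:\norm{m\alpha+\beta}\le1/N\}\ll\frac M{\hgt(\alpha)}+\frac MN.
\]
\end{lem}

\begin{proof}
Subtracting one solution from all the others gives distinct points of the lattice $\{(v,v\alpha-u):u,v\in\Z\}$ in $[-M,M]\times[-2/N,2/N]$. If they span the plane, apply \eqref{eq:lattice}. Otherwise they are integer multiples of one lattice vector $(v,z)$, and we may take $v\ge1$ because $N>2$. Their number is then
\[
\ll1+\min\Big(\frac Mv,\frac{1}{N|z|}\Big)\ll 1+\frac M{\hgt(\alpha)}.\qedhere
\]
\end{proof}

\section{Lower bounds on equivariant learning algorithms}\label{sec:learning}
Here we deduce Theorems~\ref{thm:nn} and~\ref{thm:learn} from Theorems~\ref{thm:main} and~\ref{thm:large}. The reductions are those of Abbe and Boix-Adser\`a \cite{AB} and of \cite{Poz}.

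For a model $h(\cdot\,;\vartheta)$, noisy gradient descent with step sizes $s_k$ is the iteration
\[
\vartheta_{k+1}=\vartheta_k+s_k\Big(\mathbb E_x\big[(f(x)-h(x;\vartheta_k))\,\Pi_\rho\nabla_\vartheta h(x;\vartheta_k)\big]+\xi_k\Big).
\]
Here $\Pi_\rho$ is projection onto the ball of radius $\rho$, and the $\xi_k\sim N(0,\tau^2I)$ are independent. A correlational query is a function $\phi:\mathcal X\to[-1,1]$, and an admissible oracle returns $\langle f,\phi\rangle$ with error at most $\tau$.

By \cite[Corollary 4.7]{Poz}, the alignment of $f$ under the action of $\mathcal X$ on itself is
\[
\mathrm A=\max_{\chi\in\widehat{\mathcal X}}|\langle f,\chi\rangle|^2.
\]
Theorems~\ref{thm:main} and~\ref{thm:large} give $\mathrm A\ll X^{-\kappa}$, with $\kappa$ as in Theorem~\ref{thm:learn}.

\begin{proof}[Proof of Theorems~\ref{thm:nn} and~\ref{thm:learn}]
A method with kernel $\mathsf k$ outputs an element of the span of $\mathsf k(\cdot,x_1),\dots,\mathsf k(\cdot,x_n)$. Let $\Pi$ be the orthogonal projection onto this span. The operator $\mathbb E\,\Pi$ commutes with translations, so it is diagonal in the basis of characters. Its eigenvalues are nonnegative and sum to at most $n$. Hence $\mathbb E\norm{\Pi f}_2^2\le n\mathrm A$, which proves (1).

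With the zero function as baseline, the probability in (2) is at most $\frac\rho{2\tau}\sqrt{T\mathrm A}+\mathrm A/\delta$ by \cite[Theorem A.2]{AB}, applied to the orbit of $f$ as in \cite[Theorem 3.6]{Poz}. The probability in (3) is at most $(q+1)\mathrm A/\tau^2$ by \cite[Theorem 3.9]{Poz}. Finally, fully connected networks with Gaussian initialization are equivariant by \cite[Proposition 3.5 and Lemma 4.1]{Poz}, so Theorem~\ref{thm:nn} is a case of (2).
\end{proof}

\section{Harmonic analysis on roots of unity}
Fix a digital character $\chi$ modulo $X$. For $D\mid X$ and $k\in\Z$, put
\[
b_D(k)=\Bigg(\sum_{\substack{k'\bmod X\\k'\equiv k\ (D)}}|\widehat\chi(k')|^2\Bigg)^{1/2}.
\]
Thus $b_1=1$, $b_X=|\widehat\chi|$, and $\sum_{k\bmod D}b_D(k)^2=1$.

\subsection{Fourier coefficients of digital characters}
Define the $1$-periodic functions
\[
G_p(y)=\Big|\frac{\sin\pi py}{p\sin\pi y}\Big|,\qquad \Psi_p(u)=\sum_{\ell\bmod p}G_p\Big(\frac{u+\ell}p\Big),
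\]
and let $L_p=\max\Psi_p$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{\ell\bmod p}G_p(y+\ell/p)^2=1.
\end{equation}
Let $t_p$ be an inverse of $X/p^{d_p}$ modulo $p^{d_p}$. Then
\begin{equation}\label{eq:product}
b_D(k)=\prod_{p^s\Vert D}\ \prod_{i=1}^sG_p\Big(\frac{a_{p,d_p-i}}p-\frac{t_pk}{p^i}\Big).
\end{equation}
For $D=X$ this follows from the Chinese remainder theorem on summing over each digit. The factor indexed by $(p,i)$ depends only on $k\bmod p^i$, so the general case follows from \eqref{eq:parseval}.

The next estimates are of the kind used in \cite{MR}. We give the proof because the numerical values matter.

\begin{lem}\label{lem:lebesgue}
For $p\ge5$ we have $L_p\le1.01+\frac2\pi\log p$. In particular, $L_p\le p^{4/9}$ for $p\ge5$ and $L_p\le p^{3/40}$ for $p>10^{20}$. For $p\in\{2,3\}$ and all $u$,
\[
\sum_{\ell\bmod p}\Psi_p(u+\ell/p)^2\le p^{16/9}.
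\]
\end{lem}

\begin{proof}
Let $p\ge5$ and $u=\frac12+z$ with $|z|\le\frac12$. The terms $\ell=0$ and $\ell=p-1$ of $\Psi_p(u)$ add up to
\[
\frac2p\sum_{|j|<p/2}\cos\frac{\pi j}p\cos\frac{2\pi jz}p\le\frac2{p\sin(\pi/2p)}<1.295.
\]
By convexity of $1/\sin\pi y$, the other terms add up to at most
\[
\cos\pi z\int_{(1+z)/p}^{1-(1-z)/p}\frac{dy}{\sin\pi y}\le\frac{\cos\pi z}\pi\Big(2\log\frac{2p}\pi-\log(1-z^2)\Big)\le\frac2\pi\log\frac{2p}\pi.
\]
The last step uses $\cos\pi z\le1-4z^2$ and $-\log(1-z^2)\le2z^2$. Since $\frac2\pi\log\frac2\pi<-0.287$, the bound for $L_p$ follows. For the two consequences, it suffices to compare values at $5$ and at $10^{20}$, because beyond these points the powers grow faster than the logarithm. The comparisons are $2.035<2.044$ and $30.4<31.6$.

Next, $\Psi_2(u)^2=1+|\sin\pi u|$, so the sum for $p=2$ is at most $2+\sqrt2<3.42<2^{16/9}$. For $0\le u\le1$ we have $\Psi_3(u)=\frac13+\frac43\cos\phi$, where $\phi=\frac{2\pi}3(u-\frac12)$. Hence $\Psi_3(u)^2=1+\frac89(\cos\phi+\cos2\phi)$. The three angles in the sum have the form $\phi_0$ and $\phi_0\pm2\pi/9$, so the sum is at most
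\[
3+\frac89\Big(2+2\cos\frac{2\pi}9+2\cos\frac{4\pi}9\Big)<6.5<3^{16/9}.\qedhere
\]
\end{proof}

Call $\eta>0$ \emph{admissible} for $X$ if either $\eta=4/9$, or $L_p\le p^\eta$ for every prime with $p^2\mid X$.

\begin{lem}\label{lem:l1}
If $\eta$ is admissible and $DE\mid X$, then
\[
\sum_{\substack{k'\bmod DE\\k'\equiv k\ (D)}}b_{DE}(k')\le2E^\eta b_D(k).
\]
When $E=p$ is prime, the factor $2E^\eta$ may be replaced by $L_p\ll\log p$.
\end{lem}

\begin{proof}
In \eqref{eq:product}, the sum of the factor $(p,i)$ over the $p$ lifts of a class $k\bmod p^{i-1}$ equals $\Psi_p(t_pk/p^{i-1})$. This is at most $L_p$, and it equals $1$ if $i=1$. Summing out the factors in decreasing order of $i$ proves everything except the case $\eta=4/9$ at the primes $2$ and $3$.

At these primes we sum out two consecutive factors together. By Cauchy--Schwarz, \eqref{eq:parseval} and Lemma~\ref{lem:lebesgue}, each pair costs at most $p^{8/9}$. An unpaired factor costs at most $p^{1/2}$, so the total excess is at most $6^{1/18}<2$.
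\end{proof}

\begin{lem}\label{lem:lowheight}
If $\eta$ is admissible, then for all $\theta\in\R$ and $H\ge1$,
\[
\sum_{\substack{k\bmod X\\ \hgt(\theta+k/X)\le H}}|\widehat\chi(k)|\ll X^\eps H^{2\eta}.
\]
\end{lem}

\begin{proof}
Let $k_0$ be an integer nearest to $\theta X$. Each $k$ in the sum satisfies $v(k+k_0)\equiv h\pmod X$ for some $1\le v\le H$ and $|h|\le2H$. Fix $g=(v,X)$, at the cost of a factor $X^\eps$. Then $g\mid h$, and
\begin{equation}\label{eq:fraction}
v'(k+k_0)\equiv h'\pmod{X/g},\qquad (v',X/g)=1,\quad 1\le v'\le H/g,\quad|h'|\le2H/g.
\end{equation}
Let $\mathcal C$ be the set of classes $k\bmod X/g$ that satisfy such a congruence. Let $D$ be the least divisor of $X/g$ exceeding $4H^2/g^2$, or $D=X/g$ if there is none.

The elements of $\mathcal C$ are distinct modulo $D$. Indeed, if $D>4H^2/g^2$ and two elements agree modulo $D$, then $D$ divides $v_1'h_2'-v_2'h_1'$, which must therefore vanish. The two elements are then equal by \eqref{eq:fraction}.

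Since $b_{X/g}\le b_D$ pointwise, Lemma~\ref{lem:l1} bounds the contribution of $g$ by
\[
2g^\eta\sum_{k\in\mathcal C}b_{X/g}(k)\le2g^\eta\sum_{k\bmod D}b_D(k)\ll g^\eta(H/g)^{2\eta}\log X.
\]
In the last step, if $D>1$, we split off one prime $p\mid D$ and used $D/p\le4H^2/g^2$.
\end{proof}

We also need the autocorrelations
\[
\gamma_D(t)=\sum_{k\bmod D}b_D(k)b_D(k+t)\le1.
\]
For $DE\mid X$ they satisfy
\begin{equation}\label{eq:gamma}
\gamma_{DE}(t)\le\gamma_D(t),\qquad\sum_{\substack{t'\bmod DE\\t'\equiv t\ (D)}}\gamma_{DE}(t')\le4E^{8/9}\gamma_D(t).
\end{equation}
The first inequality is Cauchy--Schwarz within each class modulo $D$. The second follows from two applications of Lemma~\ref{lem:l1}. In particular, $\sum_{t\bmod D}\gamma_D(t)\le4D^{8/9}$.

\begin{lem}\label{lem:fixedv}
Suppose that all prime factors of $X$ are at most $P$. For $W\mid X$ and any integer $1\le v\le H$,
\[
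\sum_{\substack{t\bmod W\\ \norm{vt/W}\le H/W}}\gamma_W(t)\ll_P H^{8/9}.
\]
\end{lem}

\begin{proof}
Put $g=(v,W)$. The condition says that $(v/g)t\equiv h\pmod{W/g}$ for some $|h|\le H/g$. Let $\mathcal C$ be the set of classes modulo $W/g$ so defined. Let $D$ be the least divisor of $W/g$ exceeding $2H/g$, or $D=W/g$ if there is none. Then $D\le2PH/g$. The elements of $\mathcal C$ are distinct modulo $D$, because $v/g$ is invertible modulo $W/g$. By \eqref{eq:gamma}, the sum is at most
\[
4g^{8/9}\sum_{t\in\mathcal C}\gamma_{W/g}(t)\le4g^{8/9}\sum_{t\bmod D}\gamma_D(t)\le16(gD)^{8/9}.\qedhere
\]
\end{proof}

\subsection{Removing the low digits}\label{sec:cut}
List the prime factors of $X$ in increasing order, with multiplicity. An \emph{initial divisor} is the product of an initial segment of this list. The initial divisors are totally ordered by divisibility. Given one of them, say $K$, we can write
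\[
X=X_1X_2X_3,\qquad X_3=p^{d_p},\qquad K=X_1p^s,
\]
with $X_1,X_2,X_3$ pairwise coprime and $0\le s\le d_p$. Put $W_3=X_3/p^s$ and $W=X/K=X_2W_3$, and define
\[
\Omega=\{X_1(lX_3+wX_2):\ l\bmod X_2,\ 0\le w<W_3\}\subseteq\Z/X\Z.
\]
The residue of $X_1(lX_3+wX_2)$ modulo $W$ determines $l\bmod X_2$ and $w\bmod W_3$. So $\Omega$ is a complete set of residues modulo $W$, and reduction modulo $W$ is at most two-to-one on $\Omega-\Omega$.

\begin{lem}\label{lem:factor}
Let $\mathfrak m\subseteq\Z/X\Z$ be a union of residue classes modulo $W$. Then
\[
\sum_{k\in\mathfrak m}\widehat\chi(k)e(kn/X)=\sum_{j\ge0}\frac{(2\pi)^j}{j!}u_j(n)\sum_{k\in\Omega\cap\mathfrak m}c_j(k)e(kn/X),
\]
where $u_j$ is $K$-periodic, $|u_j|\le1$, and $|c_j(k)|\le b_W(k)$.
\end{lem}

\begin{proof}
Grouping the digits, write $\chi(n)=u(n)\chi_2(n)\chi_3(\lfloor n/p^s\rfloor)$. Here $u,\chi_2,\chi_3$ have modulus one and periods $K,X_2,W_3$. Expand $\chi_2$ and $\chi_3$ in additive characters. If $k\in\Omega$ corresponds to $(l,w)$, then $k/X=l/X_2+w/X_3$, and we obtain
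\[
\chi(n)=\sum_{k\in\Omega}c(k)\,u(n)\,e\Big(-\frac w{W_3}\Big\{\frac n{p^s}\Big\}\Big)e(kn/X).
\]
The term indexed by $k$ is $e(kn/X)$ times a $K$-periodic function, so its spectrum lies in the class $k\bmod W$. These classes are distinct. That term is therefore the projection of $\chi$ onto the class $k\bmod W$, and comparing $L^2$ norms gives $|c(k)|=b_W(k)$.

Keep the terms with $k\in\mathfrak m$ and expand the middle exponential in its Taylor series. This proves the lemma, with $u_j(n)=u(n)(-i\{n/p^s\})^j$ and $c_j(k)=c(k)(w/W_3)^j$.
\end{proof}

The next lemma says that the differences of small height in $\Omega$ use very few denominators, apart from a small exceptional set.

\begin{lem}\label{lem:differences}
Let $1\le H<K$. There is a set $\mathcal V$ of $O(X^\eps)$ positive integers $v\le H$ with the following property. Apart from $O(X^\eps H^2/K)$ exceptions, every $t\in\Omega-\Omega$ with $\hgt(t/X)\le H$ satisfies $\norm{vt/X}\le H/X$ for some $v\in\mathcal V$. If $2H^2<K$, there are no exceptions.
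\end{lem}

\begin{proof}
Write $t=X_1(lX_3+wX_2)$ with $|w|<W_3$. Take the least $v\ge1$ such that $vt\equiv h\pmod X$ for some $|h|\le H$. Then $v\le H$. Put $g=(v,h)$, $v=gv'$ and $h=gh'$. The congruence $g(v't-h')\equiv0\pmod X$ remains true with $(g,X)$ in place of $g$, so minimality gives $g\mid X$.

We place in $\mathcal V$ all divisors of $X$ up to $H$. This accounts for the case $h=0$, so assume $h\ne0$. Reducing modulo $X_1X_3$ gives
\[
vwX_1X_2\equiv h\pmod{X_1X_3}.
\]
Since $0<|h|<K\le X_1X_3$, we have $w\neq0$. The number $g_2=(v,X_2)$ divides $h$ and is coprime to $X_1X_3$. Hence the point $(vw/g_2,h/g_2)$ lies in both
\begin{align*}
\Gamma&=\{(y,z)\in\Z^2:yX_1X_2\equiv z\ (\mathrm{mod}\ X_1X_3)\},\\
\mathcal B&=\{(y,z):|y|\le HW_3/g_2,\ |z|\le H/g_2\}.
\end{align*}
Here $\det\Gamma=X_1X_3=KW_3$. There are $O(X^\eps)$ values of $g_2$, and we treat each separately.

Suppose first that $\Gamma\cap\mathcal B$ lies on a line. Then $vw/h=v'w/h'$ has the same nonzero value for all the $t$ under consideration. Write this value as $y_0/z_0$ in lowest terms, so that $1\le|y_0|\le X^2$. From $v'wz_0=h'y_0$ and $(v',h')=1$ we get $v'\mid y_0$. Thus $v=gv'$ takes $O(X^\eps)$ values, and we add them to $\mathcal V$.

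Otherwise $\Gamma\cap\mathcal B$ contains two independent points. Their determinant is at least $KW_3$ and at most $2H^2W_3$ in absolute value, so this case requires $2H^2\ge K$. By \eqref{eq:lattice},
\[
\#(\Gamma\cap\mathcal B)\ll H^2/(g_2^2K).
\]
A point with $y\ne0$ determines $h$, and it determines $(v,w)$ up to $O(X^\eps)$ choices. The congruence $vlX_1X_3\equiv h\pmod{X_2}$ then leaves at most $g_2$ choices of $l$. So $O(X^\eps H^2/K)$ values of $t$ arise, and we declare them exceptional.
\end{proof}

\section{Exponential sums with M\"obius coefficients}
In this section we assume $\mathrm Z(\Theta)$ with $4/5<\Theta<1$. Fix a smooth function $V$ supported in $[1/2,2]$. For $1\le Y\le2X$ put
\[
S(\alpha)=\sum_nf(n)V(n/Y)e(n\alpha).
\]
We need a pointwise bound and a mean square bound for $S$. Both follow from Theorem~\ref{thm:density} by classical methods; compare Baker and Harman \cite{BH} for pointwise bounds under a zero-free half-plane.

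\begin{prop}\label{prop:S}
\textup{(i)} If $H=\hgt(\alpha)$, then
\[
S(\alpha)\ll X^\eps\big(X^{4/5}+X^\Theta H^{3/2-2\Theta}\big).
\]
\textup{(ii)} If $q$ is an integer, $1\le q\le H\le X^{5/6}$ and $\theta\in\R$, then
\[
\Bigg(\sum_{\substack{k\bmod X\\ \norm{q(\theta+k/X)}\le H/X}}|S(\theta+k/X)|^2\Bigg)^{1/2}\ll X^\eps\big(X^{4/5}H^{6/25}+X^\Theta H^{1-\Theta}\big).
\]
\end{prop}

For a positive integer $g$, a Dirichlet character $\psi$ and $j\in\{1,2\}$, define
\begin{align*}
\mathcal D_{g,\psi}(t)&=\sum_nf(gn)\psi(n)V(gn/Y)(gn/Y)^{-it},\\
B_j(H)&=X^{7j/12}H+X^{4j/5}H^{12/25}+X^{j\Theta}H^{2-2\Theta}.
\end{align*}

\begin{lem}\label{lem:moments}
For $g,q\le X$, $1\le U\le X^2$ and $j\in\{1,2\}$,
\[
\sum_{\psi\bmod q}\int_{-U}^U|\mathcal D_{g,\psi}(t)|^j\,dt\ll X^\eps\Big(\frac Y{gX}\Big)^{j/2}B_j(qU).
\]
\end{lem}

\begin{proof}
We may assume $Y/g\ge1/2$. The series $\sum_nf(gn)\psi(n)n^{-s}$ equals $1/L(s,\psi)$ multiplied by
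\[
\mu(g)\prod_{p\mid g}(1-\psi(p)p^{-s})^{-1}\qquad\text{or}\qquad\lambda(g)L(2s,\psi^2),
\]
according as $f=\mu$ or $f=\lambda$. This factor is holomorphic and $O(X^\eps)$ in $\Re s\ge7/12$.

Let $\sigma(\psi,t)$ be the least $\sigma\ge7/12$ such that $L(s,\psi)\neq0$ for $\Re s>\sigma$ and $|\Im s-t|\le X^\eps+2$. Then $\sigma(\psi,t)\le\Theta$. Apply the Borel--Carath\'eodory and three circles theorems to $\log L$ on discs centered on $\Re s=2$, as in \cite[\S14.2]{Tit}. If $\psi$ is principal, first multiply $L$ by $(s-1)/(s+1)$. This gives
\[
1/L(s,\psi)\ll X^\eps\qquad\text{for }\Re s\ge\sigma(\psi,t)+\eps,\quad|\Im s-t|\le X^\eps.
\]
The Mellin transform of $V$ decays rapidly, so we may truncate the Mellin integral for $\mathcal D_{g,\psi}(t)$ at height $X^\eps$ and shift the contour. We obtain
\[
\mathcal D_{g,\psi}(t)\ll X^\eps(Y/g)^{\sigma(\psi,t)}\ll X^\eps\Big(\frac Y{gX}\Big)^{1/2}X^{\sigma(\psi,t)}.
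\]

By Theorem~\ref{thm:density}, the pairs $(\psi,t)$ with $|t|\le U$ and $\sigma(\psi,t)\ge\sigma$ have total measure $\ll X^\eps(qU)^{\frac{12}5(1-\sigma)}$ when $\sigma>7/12$. The same bound is trivial when $\sigma=7/12$. For $\sigma\ge4/5$ we may replace $12/5$ by $2$. Divide $[7/12,\Theta]$ into intervals of length at most $\eps$. The resulting bounds are log-linear in $\sigma$ on $[7/12,4/5]$ and on $[4/5,\Theta]$, and the endpoints give the three terms of $B_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
Fix a smooth $V_1$ supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$, and put
\[
J(z,t)=\frac1{2\pi}\int V_1(y)e(zy)y^{it-1}\,dy.
\]
The first and second derivative tests give $J(z,t)\ll(1+|z|)^{-1/2}$. Integration by parts gives $J(z,t)\ll_C(1+|t|)^{-C}$ when $|t|\ge100|z|$. So for $1\le T\le X$ and $|\beta|\le2T/X$, Mellin inversion yields
\begin{equation}\label{eq:mellin}
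\begin{split}
S_{g,\psi}(\beta)&:=\sum_nf(gn)\psi(n)V(gn/Y)e(\beta gn)\\
&=\int_{|t|\le X^\eps T}J(\beta Y,t)\mathcal D_{g,\psi}(t)\,dt+O(X^{-10}).
\end{split}
\end{equation}

(i) Let $q$ attain the minimum in the definition of $H$. Then $\alpha=u/q+\beta$ with $(u,q)=1$ and $H=qT$, where $T=\max(1,X|\beta|)$. Sort $n$ according to $g=(n,q)$, and expand $e(un/q)$ in characters modulo $q/g$. The Gauss sums have modulus at most $(q/g)^{1/2}$, so
\[
S(\alpha)\ll X^\eps\sum_{g\mid q}(g/q)^{1/2}\sum_{\psi\bmod q/g}|S_{g,\psi}(\beta)|.
\]
We have $1+|\beta|Y\gg TY/X$. Hence \eqref{eq:mellin} and Lemma~\ref{lem:moments} give $S(\alpha)\ll X^\eps H^{-1/2}B_1(H)$. This proves (i) when $H\le X^{2/5}$.

For $H>X^{2/5}$, take $v$ from \eqref{eq:dirichlet} and use Vinogradov's bound
\[
S(\alpha)\ll X^\eps\big(Xv^{-1/2}+X^{4/5}+(Xv)^{1/2}\big)\ll X^{4/5+\eps}.
\]
For both choices of $f$, this bound follows from partial summation, \eqref{eq:vaughan} with $U=X^{2/5}$, and the standard linear and bilinear estimates in \cite[Chapter 13]{IK}.

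(ii) Put $T=H/q$. The points $\theta+k/X$ are $1/X$-spaced, and
\[
|S(\alpha)|^2\ll X\int_{|\beta|\le1/(2X)}\big(|S(\alpha+\beta)|^2+X^{-2}|S'(\alpha+\beta)|^2\big)\,d\beta.
\]
Up to a bounded factor, $S'/X$ is the sum $S$ formed with $yV(y)$ in place of $V(y)$. It therefore suffices to estimate
\[
X\sum_{u\bmod q}\int_{|\beta|\le2T/X}\Big|S\Big(\frac uq+\beta\Big)\Big|^2d\beta
=\sum_{g\mid q}\frac{qX}{\varphi(q/g)}\sum_{\psi\bmod q/g}\int_{|\beta|\le2T/X}|S_{g,\psi}(\beta)|^2\,d\beta,
\]
where the equality is orthogonality of additive and of multiplicative characters. The operator with kernel $J(z,t)$ is bounded on $L^2(\R)$, by Plancherel's theorem for the Mellin and Fourier transforms. So the last integral is
\[
\ll\frac1Y\int_{|t|\le X^\eps T}|\mathcal D_{g,\psi}(t)|^2\,dt+X^{-10}.
\]
By Lemma~\ref{lem:moments}, the total is $\ll X^\eps B_2(H)$. For $H\le X^{5/6}$ the first term of $B_2(H)$ is at most the second, and (ii) follows.
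\end{proof}

\section{Proof of number-theoretic input}
Choose $V$ so that $\sum_{i\in\Z}V(y/2^i)=1$ for $y>0$. On the integers, the indicator of $[1,x]$ equals
\[
\int_0^1e(n\beta)\sum_{1\le m\le x}e(-m\beta)\,d\beta,
\]
and the inner sum has $L^1$ norm $O(\log X)$. At the cost of a factor $(\log X)^2$, it is therefore enough to bound
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_nf(n)V(n/Y)\chi(n)e(n\theta)=\sum_{k\bmod X}\widehat\chi(k)S(\alpha_k),\qquad\alpha_k=\theta+\frac kX,
\end{equation}
uniformly in $\theta\in\R$ and $1\le Y\le2X$.

\subsection{Large prime case}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $\eta=\Theta-4/5$. By Lemma~\ref{lem:lebesgue}, $\eta$ is admissible once the primes with $p^2\mid X$ are large enough. For $\Theta=7/8$ we have $\eta=3/40$, and $p>10^{20}$ suffices.

By Lemma~\ref{lem:lowheight} and Proposition~\ref{prop:S}(i), the terms of \eqref{eq:Sigma} with $H/2<\hgt(\alpha_k)\le H$ contribute
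\[
\ll X^\eps H^{2\eta}\big(X^{4/5}+X^\Theta H^{3/2-2\Theta}\big)=X^\eps\big(X^{4/5}H^{2\eta}+X^\Theta H^{-1/10}\big).
\]
This is $O(X^{\Theta+\eps})$ because $H\ll X^{1/2}$. Now sum over dyadic $H$.
\end{proof}

For Theorem~\ref{thm:main}, assume $\mathrm Z(\Theta)$ with $7/8\le\Theta<1$, and put
\[
c=\frac{1-\Theta}{24}\le\frac1{192}.
\]

\begin{prop}\label{prop:smooth}
If all prime factors of $X$ are at most $P$, then $\Sigma\ll_P X^{1-c+\eps}$.
\end{prop}

The exponent here does not depend on $P$, and this lets us dispose of the larger primes.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:smooth}]
Choose $P\ge3$ so that $L_p\le p^\eps$ for all $p>P$. Write $X=X'X''$, where $X'$ contains the primes up to $P$ and $X''$ the rest, and factor $\chi=\chi'\chi''$ accordingly. By Lemma~\ref{lem:l1}, $\chi''$ is a combination of additive characters whose coefficients have $\ell^1$ norm at most $2X^\eps$. Each of these characters can be absorbed into $e(n\theta)$.

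Now multiply $X'$ by a power of $2$ so that it lies in $[X,2X)$. The function $\chi'$ is a digital character to this new modulus, so Proposition~\ref{prop:smooth} gives $\Sigma\ll X^{1-c+\eps}$. Since $c>(1-\Theta)/25$, the theorem follows on taking $\eps$ small in terms of $\Theta$.
\end{proof}

The rest of the paper proves Proposition~\ref{prop:smooth}. Implied constants may now depend on $P$.

\subsection{Major arcs}
Set
\[
R=X^{2c},\qquad H_0=X^{18c},\qquad H_1=X^{9c}.
\]
For $X^{1/2}\le M\le8X^{2/3}$, let $K(M)$ be the largest initial divisor not exceeding $M/R$. Then
\begin{equation}\label{eq:K}
M/(PR)<K(M)\le M/R.
\end{equation}
There are $O(\log X)$ such divisors, and all of them divide $K_*=K(8X^{2/3})$. Each exceeds $2H_0^2$, since $38c<1/2$. So Lemma~\ref{lem:differences} applies to each with $H=H_0$ and no exceptions. Let $\mathcal V_0$ be the union of the resulting sets. It consists of $O(X^\eps)$ integers $v\le H_0$.

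Let $\mathfrak M$ be the set of $k\bmod X$ that satisfy at least one of the conditions
\begin{align}
\norm{vrK_*\alpha_k}&\le2PRH_0K_*/X&&\text{for some $v\in\mathcal V_0$ and integer $1\le r\le PR$},\label{eq:M1}\\
\norm{rK_*\alpha_k}&\le H_1K_*/X&&\text{for some integer $1\le r\le H_1$}.\label{eq:M2}
\end{align}
Let $\mathfrak m$ be its complement. Both sets are unions of classes modulo $X/K_*$, and hence modulo $X/K(M)$ for every $M$. By \eqref{eq:M2},
\begin{equation}\label{eq:minorheight}
\hgt(\alpha_k)>H_1\qquad\text{for all }k\in\mathfrak m.
\end{equation}

We apply Proposition~\ref{prop:S}(ii) to each modulus $vrK_*$ in \eqref{eq:M1} and each modulus $rK_*$ in \eqref{eq:M2}. The first family has $O(X^{2c+\eps})$ moduli, with $H\asymp X^{2/3+18c}$. The second has at most $X^{9c}$ moduli, with $H\asymp X^{2/3+7c}$. By Cauchy--Schwarz,
\begin{multline*}
\Big|\sum_{k\in\mathfrak M}\widehat\chi(k)S(\alpha_k)\Big|\le\Big(\sum_{k\in\mathfrak M}|S(\alpha_k)|^2\Big)^{1/2}
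\ll X^{1+c+\eps}\big(X^{(108c-1)/25}+X^{-24c(1/3-18c)}\big)\\
+X^{1+9c/2+\eps}\big(X^{(42c-1)/25}+X^{-24c(1/3-7c)}\big).
\end{multline*}
The first and third terms are $O(X^{1-c+\eps})$ because $158c\le1$ and $180c\le1$. The other two are as well, because $24(1/3-18c)\ge2$ and $24(1/3-7c)\ge11/2$. Therefore
\begin{equation}\label{eq:minorsum}
\Sigma=\sum_nf(n)V(n/Y)F(n)+O(X^{1-c+\eps}),\qquad F(n)=\sum_{k\in\mathfrak m}\widehat\chi(k)e(n\alpha_k).
\end{equation}

\subsection{Reduction to Type I/II}
We will prove the following two estimates. Neither uses any information about $L$-functions.

\begin{prop}[Type II]\label{prop:II}
Let $MN=8X$ with $X^{1/3}\le N\le M$, and let $|\xi_m|,|\zeta_n|\le1$. Then
\[
\sum_{m\le M}\sum_{n\le N}\xi_m\zeta_nF(mn)\ll X^{1-c+\eps}.
\]
\end{prop}

\begin{prop}[Type I]\label{prop:I}
We have
\[
\sum_{m\le X^{1/3}}\Big|\sum_nV(mn/Y)F(mn)\Big|\ll X^{1-c+\eps}.
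\]
\end{prop}

To see that these suffice, insert \eqref{eq:vaughan} with $U=X^{1/3}$ into \eqref{eq:minorsum}. Only $n\le4X$ occur, and all coefficients are $O(X^\eps)$. The function $|F|^2$ is $X$-periodic with mean at most $1$. By Cauchy--Schwarz, the first two terms of \eqref{eq:vaughan} therefore contribute $O(X^{5/6+\eps})$. In the third term, Proposition~\ref{prop:I} covers the part where the argument of $f_{\le U}*\mu_{\le U}$ is at most $X^{1/3}$.

What remains is a pair of bilinear sums, each having one variable in $(X^{1/3},4X^{2/3}]$. Restrict that variable to a dyadic interval $(B/2,B]$ with $X^{1/3}\le B\le8X^{2/3}$. The other variable is then at most $8X/B$. Separate the variables in $V$ by Mellin inversion, and apply Proposition~\ref{prop:II} with $\{M,N\}=\{B,8X/B\}$. This gives Proposition~\ref{prop:smooth}.

\subsection{Type II analysis}
\begin{proof}[Proof of Proposition~\ref{prop:II}]
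Take $K=K(M)$, and let $W$ and $\Omega$ be as in Section~\ref{sec:cut}. By \eqref{eq:K}, $K\asymp M/R$ and $W\asymp RN$. Since $X^{1/3}\le N\ll X^{1/2}$ and $c\le1/140$, we have
\begin{equation}\label{eq:sizes}
\frac{W^{8/9}}N\ll R^{8/9}X^{-1/27}\le\frac1R,\qquad\frac{W^{8/9}}K\ll R^{17/9}X^{-1/18}\le\frac1{R^2}.
\end{equation}

The set $\mathfrak m$ is a union of classes modulo $W$. By Lemma~\ref{lem:factor}, it is enough to bound
\[
\mathcal T=\sum_{m\le M}\sum_{n\le N}\xi_m\zeta_nu(mn)\Phi(mn),\qquad\Phi(n)=\sum_{k\in\Omega\cap\mathfrak m}z_ke(n\alpha_k),
\]
where $u$ is $K$-periodic, $|u|\le1$ and $|z_k|\le b_W(k)$.

Put $\omega(y)=3\big(\sin(\pi y/2)/(\pi y/2)\big)^2$. Then $\omega\ge1$ on $[0,1]$, and the Fourier transform of $\omega$ is supported in $[-1,1]$. The factor $u(mn)$ depends only on $n$ and on $m\bmod K$. Applying Cauchy--Schwarz in these two variables gives
\begin{equation}\label{eq:CS}
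|\mathcal T|^2\le KN\sum_{\substack{m,m'\le M\\m\equiv m'\ (K)}}\Big|\sum_{n\in\Z}\omega(n/N)\Phi(mn)\overline{\Phi(m'n)}\Big|.
\end{equation}
As $KN\ll X/R=X^{1-2c}$, it suffices to show that the sum over $m,m'$ is $O(X^{1+\eps})$.

\medskip\noindent\emph{The terms with $m=m'$.} By Lemma~\ref{lem:l1} and \eqref{eq:sizes}, the value $n=0$ contributes $\ll MW^{8/9}\ll X$. The function $|\Phi|^2$ is $X$-periodic with mean at most $1$. Grouping the remaining terms by $x=mn$, we see that they contribute
\[
\ll\sum_{x\ne0}\frac{|x|^\eps|\Phi(x)|^2}{1+(x/X)^2}\ll X^{1+\eps}.
\]

\medskip\noindent\emph{The terms with $m\neq m'$.} Write $m-m'=rK$, so that $0<|r|\le PR$. Expand the two copies of $\Phi$ as sums over $k,k'\in\Omega\cap\mathfrak m$, and put $t=k-k'$. By Poisson summation, the sum over $n$ is $O(N)$, and it vanishes unless
\begin{equation}\label{eq:collision}
\norm{m\alpha_k-m'\alpha_{k'}}=\norm{\frac{mt}X+rK\alpha_{k'}}\le\frac1N.
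\end{equation}

We claim that \eqref{eq:collision} forces $\hgt(t/X)>H_0$. If not, then $\norm{vt/X}\le H_0/X$ for some $v\in\mathcal V_0$. Multiplying \eqref{eq:collision} by $v$ gives
\[
\norm{vrK\alpha_{k'}}\le\frac{H_0}N+\frac{MH_0}X\le\frac{2MH_0}X.
\]
Now multiply by the integer $K_*/K$ and use $M/K<PR$. We find that $k'$ satisfies \eqref{eq:M1}, contrary to $k'\in\mathfrak m$. This proves the claim.

For fixed $t$, the sum of $|z_kz_{k'}|$ over pairs with $k-k'=t$ is at most $\gamma_W(t)$, because the elements of $\Omega$ are distinct modulo $W$. For fixed $k,k',r$, we count the solutions $m$ of \eqref{eq:collision} by Lemma~\ref{lem:count}. The terms with $m\neq m'$ therefore contribute
\begin{equation}\label{eq:offdiag}
\ll XR\sum_{\substack{t\in\Omega-\Omega\\ \hgt(t/X)>H_0}}\gamma_W(t)\Big(\frac1{\hgt(t/X)}+\frac1N\Big).
\end{equation}
It remains to show that the sum over $t$ is $O(X^\eps/R)$.

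Reduction modulo $W$ is at most two-to-one on $\Omega-\Omega$, so \eqref{eq:gamma} gives
\begin{equation}\label{eq:total}
\sum_{t\in\Omega-\Omega}\gamma_W(t)\ll W^{8/9}.
\end{equation}
Together with \eqref{eq:sizes}, this handles the term $1/N$. For the other term we use the bound
\begin{equation}\label{eq:key}
\sum_{\substack{t\in\Omega-\Omega\\ \hgt(t/X)\le H}}\gamma_W(t)\ll X^\eps\Big(H^{8/9}+\frac{H^2}K\Big)\qquad(H\ge1).
\end{equation}
For $H<K$ this follows from Lemma~\ref{lem:differences}. Indeed, each exceptional $t$ contributes at most $1$. Each $v\in\mathcal V$ contributes $O(H^{8/9})$ by Lemma~\ref{lem:fixedv}, since $\norm{vt/X}\le H/X$ implies $\norm{vt/W}\le H/W$. For $H\ge K$, the bound follows from \eqref{eq:total} and $W^{8/9}\ll K$.

Now let $H>H_0$. By \eqref{eq:total} and \eqref{eq:key}, the sum of $\gamma_W(t)/\hgt(t/X)$ over the range $H/2<\hgt(t/X)\le H$ is
\[
\ll X^\eps\bigg(H^{-1/9}+\min\Big(\frac HK,\frac{W^{8/9}}H\Big)\bigg)\le X^\eps\bigg(H_0^{-1/9}+\Big(\frac{W^{8/9}}K\Big)^{1/2}\bigg)\ll\frac{X^\eps}R.
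\]
The last step uses $H_0=R^9$ and \eqref{eq:sizes}. Summing over dyadic $H$ shows that \eqref{eq:offdiag} is $O(X^{1+\eps})$. By \eqref{eq:CS}, we conclude that $\mathcal T\ll X^{1-c+\eps}$.
\end{proof}

\subsection{Type I analysis}
\begin{proof}[Proof of Proposition~\ref{prop:I}]
If $(u,v)=1$, $v\le 2X$ and $|\alpha-u/v|\le v^{-2}$, then the classical estimate for linear sums \cite[Chapter 13]{IK} gives
\[
\sum_{m\le X^{1/3}}\min\Big(\frac Xm,\frac1{\norm{m\alpha}}\Big)\ll\Big(\frac Xv+X^{1/3}+v\Big)\log X.
\]
With $v$ chosen as in \eqref{eq:dirichlet}, the right side is $O(X^{1+\eps}/\hgt(\alpha))$, because $\hgt(\alpha)\le X^{1/2}$.

Expand $F$ and remove $V$ by partial summation. The sum in the proposition is then
\[
\ll X^{1+\eps}\sum_{k\in\mathfrak m}\frac{|\widehat\chi(k)|}{\hgt(\alpha_k)}.
\]
By \eqref{eq:minorheight}, all heights here exceed $H_1$. Split them into dyadic ranges and apply Lemma~\ref{lem:lowheight} with $\eta=4/9$. The result is $\ll X^{1+\eps}H_1^{-1/9}=X^{1-c+\eps}$.
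\end{proof}

This completes the proof of Proposition~\ref{prop:smooth}, and hence of Theorem~\ref{thm:main}.

\end{document}
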